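# Pruning Faltings' Garden

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vojta proved a theorem on integral points of surfaces that covers Faltings' examples of irreducible plane curves whose complements have only finitely many integral points. The known proofs of this theorem go through the work of Evertse and Ferretti. This note gives a short proof, with the same constants, directly from the Subspace Theorem. Near any point, the boundary is a sum of two pieces with no common component, so an elementary lemma of Corvaja and Zannier on pairs of filtrations is enough.

---

Faltings [F] found irreducible curves in $\mathbb P^2$ whose complements have finitely many integral points, by passing to a cover $Y$ on which the curve splits into many divisors $Z_{ij}$. Vojta [V1, Thm. 2.6] isolated the properties of these divisors that are needed. In terms of a positivity parameter $\alpha$, he proved that integral points are not Zariski-dense if $\alpha>6$, and are finite in number if $\alpha>8$. His proof builds systems of hyperplanes in general position, separately at double points and at triple points, and separately on $Y$ and on curves in $Y$. It then applies the theorem of Evertse and Ferretti [E-F], which rests on the Subspace Theorem and on estimates for Chow and Hilbert weights.

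Ru and Vojta later recast this proof in terms of Nevanlinna constants [R-V1], [R-V2]. They report in the introduction to [R-V2] that they could not treat these examples without the Evertse–Ferretti method. Zannier [Z] and Levin [L, §13] studied Faltings' construction by the method of Corvaja and Zannier, but under other hypotheses. Levin removes the condition on $\alpha$ for Faltings' surfaces, using the ampleness of the divisors $A_i$ defined below. That ampleness is not assumed in Vojta's theorem.

The present note proves Vojta's theorem (Theorem 2.4 below) from the Subspace Theorem, the Hilbert polynomial of an ample divisor, and linear algebra. No hyperplanes in general position, Weil functions, or blowings-up are needed. One basis construction serves for all points of the boundary and for both parts of the theorem.

The tools are not new. Lemma 2.3.1, and the way bases are fed into the Subspace Theorem, are due to Corvaja and Zannier [C-Z]. Proposition 2.3 says essentially that the boundary is *large* in the sense of Levin [L]. Its dimension count is the one used for linearly equivalent divisors in [R-V1, §1]. The sections $\phi_i$ below, and the separation of $Z_{ij}$ from $A_\ell$ at a triple point, are already present in [V1, Lemma 2.5.4]. The new observation is that this separation makes the lemma of Corvaja and Zannier applicable at every point, with no loss in the constants.

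Section 1 recalls where the divisors come from, Section 2 contains the proof, and Section 3 treats holomorphic curves.

## §1. The Geometric Background

This section is motivation only; see [F] or [V1, §1] for details.

A generic projection of a sufficiently amply embedded smooth surface onto $\mathbb P^2$, of degree $n$, is branched along an irreducible curve $D$ with only nodes and cusps. Its Galois closure $Y\to\mathbb P^2$ has group $S_n$, and ramifies along divisors $Z_{ij}$ indexed by the transpositions. These divisors meet only above the singular points of $D$. Above a node one finds two of them, $Z_{ij}$ and $Z_{\ell m}$, with four distinct indices. Above a cusp one finds three, $Z_{ij}$, $Z_{i\ell}$ and $Z_{j\ell}$.

The pull-back of $D$ is $2\sum_{i<j}Z_{ij}$, and the cover is étale away from $D$. By the Chevalley–Weil theorem, finiteness of integral points on $\mathbb P^2\setminus D$ therefore reduces to the same question on $Y\setminus\bigcup Z_{ij}$ over a larger number field.

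## §2. The Theorem and Its Proof

Varieties are integral. For a number field $k$, the norms $\|\cdot\|_v$ are normalized in the usual way, so that the product formula holds. For nonzero $\mathbf x\in k^r$, put $\|\mathbf x\|_v=\max_j\|x_j\|_v$ and $H(\mathbf x)=\prod_v\|\mathbf x\|_v$. A set of $k$-points of an affine variety is **$\mathcal O_{k,S}$-integral** if every regular function has a nonzero constant multiple that maps the set into $\mathcal O_{k,S}$.

The only diophantine input is the Subspace Theorem of Schmidt and Schlickewei; see [B-G, §7.2].

**Theorem 2.1.** *Let $S$ be a finite set of places of a number field $k$, containing the archimedean ones. Let $r\ge2$ and $C,\epsilon>0$. For each $v\in S$, let $\Lambda_{v,1},\dots,\Lambda_{v,r}$ be independent linear forms on $k^r$. Then the nonzero $\mathbf x\in\mathcal O_{k,S}^r$ with*
$$\prod_{v\in S}\prod_{j=1}^r\|\Lambda_{v,j}(\mathbf x)\|_v\le C\,H(\mathbf x)^{-\epsilon}$$
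*lie in finitely many hyperplanes.*

(This is usually stated with $C=1$. The constant is absorbed by decreasing $\epsilon$ and using Northcott's theorem.)

Vojta's hypotheses are as follows.

> **2.2.** Let $Y$ be a projective surface over a field $k$, and let $\alpha\in\mathbb Q$. For distinct $i,j\in\{1,\dots,n\}$, let $Z_{ij}=Z_{ji}$ be an effective Cartier divisor on $Y$, possibly zero. Put
> $$A_i=\sum_{j\ne i}Z_{ij},\qquad M=\sum_iA_i=2\sum_{i<j}Z_{ij}.$$
> Assume that:
>
> (i) any two of the $Z_{ij}$ meet in a finite set;
>
> (ii) if a point lies on more than one of them, then those passing through it are either $Z_{ij},Z_{\ell m}$ or $Z_{ij},Z_{i\ell},Z_{j\ell}$, where different letters denote different indices;
>
> (iii) $M$ and all of the $\mathbb Q$-divisors $M-\alpha A_i$ are ample.

Condition (ii) is worded in [V1, (2.4)] in terms of pairwise intersections. It is written here in the pointwise form in which it is used there, namely the list of cases in the proof of [V1, Prop. 2.5]. Remark 2.5 shows that it has to be read this way. Note also that $n>\alpha$, because $\sum_i(M-\alpha A_i)=(n-\alpha)M$ is ample.

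All of the geometry is in the following proposition.

**Proposition 2.3.** *In the situation of (2.2), let $X$ be the normalization of a closed subvariety of $Y$ that is not contained in $\operatorname{Supp}M$. Let $d=\dim X$, and pull all divisors back to $X$. Suppose that $d=2$ and $\alpha>6$, or that $d=1$ and $\alpha>8$.*

*Then there is a vector space $V$ of regular functions on $X\setminus\operatorname{Supp}M$, containing $1$ and of finite dimension $r\ge2$, with the following property. For each closed point $P\in X$ there is a basis of $V$ whose product $g$ satisfies $gV\subseteq\mathcal O_{X,P}$.*

*Proof.* Put $c=2$ if $d=2$ and $c=4$ if $d=1$. In both cases the assumption reads
$$\alpha>c(d+1).$$
Since $X$ is normal, divisors may be compared one component at a time. We need two short lemmas.

**Lemma 2.3.1** ([C-Z, Lemma 3.2]). *Given two finite chains of subspaces of a finite-dimensional vector space, some basis of the space contains a basis of every member of both chains.*

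*Proof.* For $f\neq0$, let $a(f)$ and $b(f)$ count the members of the first and second chain that contain $f$. Choose a basis $B$ maximizing $\sum_{f\in B}(a(f)+b(f))$. Suppose that a member $W$, say of the first chain, is not spanned by $B\cap W$. Then some nonzero $w\in W$ is a combination of elements of $B\setminus W$. Among the elements occurring in it, take $f$ with $b(f)$ least. Then $b(w)\ge b(f)$ and $a(w)>a(f)$, so exchanging $f$ for $w$ increases the sum, a contradiction. $\square$

**Lemma 2.3.2.** *For each closed point $P\in X$ there are indices $i,\ell$ and effective divisors $E\le A_i$ and $F\le A_\ell$, with no common component, such that $M\le c(E+F)$ near $P$.*

*Proof.* Let $d=2$. Conditions (i) and (ii) persist on $X$, since $X\to Y$ is finite. By (ii), and since $n\ge3$, there are distinct $i,j,\ell$ such that every $Z_{ab}$ through $P$ is either $Z_{ij}$ or a summand of $A_\ell$. Take $E=Z_{ij}$ and $F=A_\ell$. By (i), they have no common component.

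Let $d=1$. By (ii), at most four of the $A_i$ pass through $P$. Let $E=A_i$ have the largest multiplicity at $P$, and take $F=0$ and $\ell=i$. $\square$

We now choose $V$. Let $\beta$ be a positive integer such that $\beta\alpha\in\mathbb Z$ and all $\beta(M-\alpha A_i)$ are very ample on $Y$, and put $L=\beta M$. These very ample divisors have nonzero sections on $X$, so there are $\phi_i\in k(X)^*$ with
$$(\phi_i)+L\ge\beta\alpha A_i.$$
Let $V_m=\Gamma(X,\mathcal O(mL))\subseteq k(X)$ and $h(m)=\dim V_m$. Since $L$ is ample, $h(m)$ is a polynomial of degree $d$ for large $m$. Hence
$$T:=\sum_{m=0}^{N-1}h(m)\ \sim\ \frac{N\,h(N)}{d+1}\qquad(N\to\infty).$$
As $\alpha>c(d+1)$, we can fix $N$ so large that $r:=h(N)\ge2$ and
$$\alpha T/c\ge(r+1)N.\tag{2.3.3}$$
Let $V=V_N$.

For each $i$ we have $\phi_i\in V_1$, and so there is a chain
$$V\supseteq\phi_iV_{N-1}\supseteq\phi_i^2V_{N-2}\supseteq\dots\supseteq\phi_i^NV_0.$$
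For nonzero $f\in V$, let $a_i(f)$ be the largest $a\le N$ with $f\in\phi_i^aV_{N-a}$. Then
$$(f)+NL\ge a_i(f)\,\beta\alpha A_i.\tag{2.3.4}$$

Given $P$, take $i,\ell,E,F$ from Lemma 2.3.2. Apply Lemma 2.3.1 to the chains for $i$ and $\ell$, and let $B$ be the resulting basis of $V$. For $1\le a\le N$, exactly $h(N-a)$ elements of $B$ have $a_i(f)\ge a$, and likewise for $\ell$. Therefore
$$\sum_{f\in B}a_i(f)=\sum_{f\in B}a_\ell(f)=T.$$
Because $E\le A_i$ and $F\le A_\ell$ have no common component, the inequalities (2.3.4) for $i$ and for $\ell$ combine to give
$$(f)+NL\ge\beta\alpha\bigl(a_i(f)E+a_\ell(f)F\bigr).$$
Sum this over $f\in B$, and let $g=\prod_{f\in B}f$. By Lemma 2.3.2 and (2.3.3), near $P$ we obtain
$$(g)+rNL\ \ge\ \beta\alpha T(E+F)\ \ge\ \frac{\alpha T}{c}\,L\ \ge\ (r+1)NL.$$
Thus $(g)\ge NL$ near $P$. Since $X$ is normal, $gf$ is regular at $P$ for every $f\in V$. $\square$

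Vojta's theorem now follows.

**Theorem 2.4** ([V1, Thm. 2.6]). *In the situation of (2.2), let $k$ be a number field and $S$ a finite set of places of $k$. Let $R$ be a set of $\mathcal O_{k,S}$-integral points on $U=Y\setminus\bigcup\operatorname{Supp}Z_{ij}$.*

*(a) If $\alpha>6$, then $R$ is not Zariski-dense.*

*(b) If $\alpha>8$, then $R$ is finite.*

*Proof.* We may assume that $S$ contains the archimedean places. Suppose that the conclusion fails. Let $X$ be the normalization of $Y$ in case (a), and of a positive-dimensional component of the closure of $R$ in case (b). Normalization is birational, so the points of $X(k)$ lying over $R$ form a Zariski-dense set $R'$.

Take $V$ from Proposition 2.3, fix a basis $f_1,\dots,f_r$, and put $\mathbf x=(f_1,\dots,f_r)$. This vector vanishes nowhere on $X\setminus\operatorname{Supp}M$, since $1\in V$. The variety $X\setminus\operatorname{Supp}M$ is finite over the affine variety $U$, so each $f_j$ is integral over $k[U]$. After scaling the $f_j$, we may therefore assume that $\mathbf x(y)\in\mathcal O_{k,S}^r$ for all $y\in R'$.

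Let $v\in S$. Regularity is an open condition, so by Proposition 2.3 every point of $X(k_v)$ has a $v$-adic neighborhood on which $gf_1,\dots,gf_r$ are bounded, where $g$ is the product of some basis of $V$. Since $X(k_v)$ is compact, there are a finite set $\mathcal B_v$ of bases of $V$ and a constant $C_v$ such that
$$\min_{B\in\mathcal B_v}\ \prod_{f\in B}\|f(y)\|_v\le C_v\,\|\mathbf x(y)\|_v^{-1}\tag{2.4.1}$$
for all $y\in X(k_v)$ outside $\operatorname{Supp}M$.

For $y\in R'$ we have $H(\mathbf x(y))\le\prod_{v\in S}\|\mathbf x(y)\|_v$. So, for some choice of bases $B_v\in\mathcal B_v$,
$$\prod_{v\in S}\prod_{f\in B_v}\|f(y)\|_v\le\Bigl(\prod_{v\in S}C_v\Bigr)H(\mathbf x(y))^{-1}.$$
Each $B_v$ consists of $r$ independent linear forms in $f_1,\dots,f_r$, and there are only finitely many choices. By Theorem 2.1, $\mathbf x(R')$ lies in finitely many hyperplanes. Thus $R'$ lies in the zero sets of finitely many nonzero elements of $V$, contradicting its density. $\square$

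**Remark 2.5.** The standard examples with lines show that neither constant can be lowered. Take $Y=\mathbb P^2$ and $n=2q$. Let $Z_{12},Z_{34},\dots,Z_{2q-1,2q}$ be distinct lines, and let the other $Z_{ij}$ be zero. Then (iii) holds for every $\alpha<2q$. For three general lines, $U=\mathbb G_m^2$. For four general lines, $U$ contains a copy of $\mathbb G_m$.

Five concurrent lines satisfy (i) and (iii) with $\alpha=9$, yet $U$ contains an affine line. So (ii) cannot be relaxed to let arbitrarily many divisors with disjoint index pairs pass through one point.

## §3. Holomorphic Curves

The same proposition gives the analytic counterpart [V1, Thm. 3.3]. The Subspace Theorem is replaced by the following form of Cartan's theorem; see [V2] or [R-V1, §2].

**Theorem 3.1.** *Let $\mathbf x=(x_1,\dots,x_r)$, $r\ge2$, be linearly independent entire functions without common zeros. Put $\|\mathbf x\|=\max_j|x_j|$ and $T_{\mathbf x}(\rho)=\int_0^{2\pi}\log\|\mathbf x(\rho e^{\sqrt{-1}\theta})\|\,\frac{d\theta}{2\pi}$. Let $\mathcal B$ be a finite set of bases of the space of linear forms on $\mathbb C^r$, and let $\epsilon>0$. Then*
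$$\int_0^{2\pi}\max_{B\in\mathcal B}\sum_{\Lambda\in B}\log\frac{\|\mathbf x\|}{|\Lambda(\mathbf x)|}\bigl(\rho e^{\sqrt{-1}\theta}\bigr)\,\frac{d\theta}{2\pi}\le(r+\epsilon)T_{\mathbf x}(\rho)+O(1)$$
*for all $\rho>0$ outside a set of finite measure.*

**Theorem 3.2.** *In the situation of (2.2) with $k=\mathbb C$, let $\gamma\colon\mathbb C\to Y\setminus\operatorname{Supp}M$ be holomorphic.*

*(a) If $\alpha>6$, then the image of $\gamma$ is not Zariski-dense.*

*(b) If $\alpha>8$, then $\gamma$ is constant.*

*Proof.* Suppose not, and lift $\gamma$ to the normalization $X$ of the Zariski closure of its image. Take $V$ from Proposition 2.3, with basis $f_1,\dots,f_r$. The functions $x_j=f_j\circ\gamma$ are entire and linearly independent, and have no common zeros.

Compactness of $X(\mathbb C)$ gives (2.4.1) as before. For the resulting set of bases, the integrand in Theorem 3.1 is therefore at least $(r+1)\log\|\mathbf x\|-O(1)$. Taking $\epsilon=1/2$ shows that $T_{\mathbf x}(\rho)$ is bounded above outside a set of finite measure. This is impossible, since $[x_1:\dots:x_r]$ is nonconstant and hence $T_{\mathbf x}(\rho)\to\infty$. $\square$
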